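\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cS}{{\mathcal{S}}}

\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Syl}{{\operatorname{Syl}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSU}{{\operatorname{PSU}}}

\let\la=\lambda
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
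\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newtheorem*{quesA}{Question A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title{Brauer characters of height zero in $2$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a $2$-block of a finite group can have an even number of
irreducible Brauer characters of height zero. Thus an equality studied by
Okuyama and Wada in connection with eigenvalues of Cartan matrices fails for
the prime~$2$. We also reduce the existence of such blocks to quasi-simple
groups and rule them out for several families of these.
\end{abstract}

\maketitle


\section{Introduction} \label{sec:intro}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$, and let
$\IBr(B)$ be its set of irreducible Brauer characters. The degree of every
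$\vhi\in\IBr(B)$ is divisible by $|G:D|_p$, and $\vhi$ has \emph{height zero}
if $\vhi(1)_p=|G:D|_p$. We write $\IBr_0(B)$ for the set of these characters
and $l_0(B)$ for their number. In their work on eigenvalues of Cartan matrices,
T.~Okuyama and T.~Wada \cite{OW} were led to the equality
\begin{equation}   \label{eq:OW}
  \Big(\sum_{\vhi\in\IBr(B)}\vhi(1)^2\Big)_p=|G:D|_p^{\,2},
\end{equation}
which they proved for $p$-solvable groups. For odd primes it is easily seen to
fail: the Brauer characters in the principal $5$-block of $\fA_5$ have degrees
$1$ and~$3$. For $p=2$ it says that $l_0(B)$ is odd, and this leaves the
following problem.

\begin{quesA}
 Is $l_0(B)$ odd for every $2$-block $B$ of every finite group?
\end{quesA}

Apart from solvable groups, the answer is known to be positive for principal
blocks, since by a lemma of P.~Fong \cite{Fo} the non-trivial real irreducible
$2$-Brauer characters have even degree. It is also positive for symmetric
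groups, where M.~Kiyota, Okuyama and Wada \cite{KOW} proved that $l_0(B)=1$ for
all $2$-blocks. As far as we know, the general case has remained open.

Fong's lemma shows that every finite group has an odd number of irreducible
$2$-Brauer characters of odd degree. It gives no information on those lying
over a fixed non-trivial character of the centre, because this set is not
closed under complex conjugation. This is where we find that Question~A has a
negative answer.

\begin{thmB}
 Let $f\ge2$ be even and $\eps=(-1)^{f/2}$. Let $G=\SL_5(2^f)$ if $\eps=1$, and
 $G=\SU_5(2^f)$ if $\eps=-1$. Let $B$ be the $2$-block of $G$ lying over a
 non-trivial irreducible character of $Z(G)$. Then $B$ has maximal defect, and:
 \begin{enumerate}
  \item[\rm(a)] $l_0(B)=(3^f-\eps)/5$, which is even.
  \item[\rm(b)] The $2$-part of $f$ divides $\sum_{\vhi\in\IBr(B)}\vhi(1)^2$.
 \end{enumerate}
\end{thmB}

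For instance, each of the four faithful $2$-blocks of $\SU_5(4)$ has exactly
two irreducible Brauer characters of height zero, of degrees $5$ and~$25$.
By~(b), the quotient of the two sides of~\eqref{eq:OW} is unbounded for
$2$-blocks of quasi-simple groups. It also follows that every positive integer
occurs as $l_0(B)$ for a $2$-block $B$, and that the answer to Question~A is
negative even for real blocks (Corollary~\ref{cor:all}).

Our second result restricts the possible origin of such examples.

\begin{thmC}
 Let $B$ be a $2$-block of a finite group $G$.
 \begin{enumerate}
  \item[\rm(a)] If $N\unlhd G$ with $G/N$ solvable and $B$ covers the block $b$
   of $N$, then $l_0(B)\equiv l_0(b)\pmod2$.
  \item[\rm(b)] If $l_0(B)$ is even, then there is a quasi-simple group $H$,
   with $H/Z(H)$ involved in $G$, having a $2$-block $b$ with $l_0(b)$ even.
  \item[\rm(c)] Assume that $G$ is quasi-simple and that $S=G/Z(G)$ is none of
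   $\fA_6$, $\fA_7$, $\PSU_4(3)$, $\Omega_7(3)$. Then $l_0(B)$ is odd if $S$ is
   an alternating group, a classical group in odd characteristic, or a group of
   Lie type in characteristic~$2$ other than a linear or unitary group.
 \end{enumerate}
\end{thmC}

Part~(b) depends on the classification of finite simple groups through the
solvability of their outer automorphism groups. We do not obtain a complete
list of the quasi-simple examples. The sporadic groups, the exceptional groups
in odd characteristic, the four groups excluded in~(c) and the remaining linear
and unitary groups in characteristic~$2$ are not treated here.

The interest in \eqref{eq:OW} goes back to questions of Kiyota, Murai and Wada
\cite{KMW} on the rationality of the eigenvalues of the Cartan matrix $C$
of~$B$. B.~Sambale \cite{Sa} showed that the largest eigenvalue can be $|D|$
while others are irrational. He left open whether the largest eigenvalue must
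be $|D|$ when all eigenvalues are rational. This is true whenever \eqref{eq:OW}
holds, hence for the blocks in Theorem~C(c). For the blocks in Theorem~B, on
the other hand, no eigenvalue of $C$ even has the same $2$-adic valuation as
$|D|$ (see Corollary~\ref{cor:eigen}). They do not decide Sambale's question,
but they show that for $p=2$ it cannot be settled by producing such an
eigenvalue in every block.
\medskip

Section~\ref{sec:red} contains the Clifford theory needed for parts (a) and~(b)
of Theorem~C. Quasi-simple groups are studied in Section~\ref{sec:qs}, where we
prove Theorem~C(c) and then Theorem~B. The proof of Theorem~B is independent of
Section~\ref{sec:red}.


\section{Normal subgroups and Question A} \label{sec:red}

From now on $p=2$, all blocks are $2$-blocks, and $k$ is an algebraic closure
of $\FF_2$. Our notation follows \cite{Na}. We call a block $B$ \emph{odd} if
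$l_0(B)$ is odd.

We first need to know that $l_0(B)$ can be read off from the Cartan matrix.
This is well known, and the link with eigenvalues is the one used in \cite{OW};
we include the short proofs.

\begin{lem}   \label{lem:cartan}
 Let $B$ be a block with defect group $D$ and Cartan matrix $C$, and let
 $l=|\IBr(B)|$. Then $A=|D|C^{-1}$ is an integral matrix, and:
 \begin{enumerate}
  \item[\rm(a)] $l_0(B)$ is the number of odd diagonal entries of $A$. In
   particular, it is invariant under Morita equivalences over $k$.
  \item[\rm(b)] The characteristic polynomial of $A$ is congruent to
   $X^{l-1}(X-l_0(B))$ modulo~$2$.
 \end{enumerate}
\end{lem}

\begin{proof}
The largest elementary divisor of $C$ is $|D|$, and it occurs just once
\cite[Thm.~3.26]{Na}. So $A$ is integral, it is determined by $C$, and its
reduction modulo~$2$ is symmetric of rank one. This reduction therefore equals
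$vv^t$ for some non-zero column vector $v$ over~$\FF_2$.

Let $\Phi_\vhi$ be the projective indecomposable character belonging to
$\vhi\in\IBr(B)$. The column vectors $x=(\vhi(1)/|G:D|_2)_\vhi$ and
$y=(\Phi_\vhi(1)/|G|_2)_\vhi$ are integral and satisfy $x=Ay$. Since
$\IBr_0(B)$ is not empty, $x$ is non-zero modulo~$2$, and so it reduces to~$v$.
Thus the diagonal entry of $A$ at $\vhi$ is odd if and only if
$\vhi\in\IBr_0(B)$. This gives~(a). It also gives~(b), as $vv^t$ has rank one
and trace $l_0(B)$ modulo~$2$.
\end{proof}

\begin{cor}   \label{cor:eigen}
 In the situation of Lemma~\ref{lem:cartan}, fix an extension of the $2$-adic
 valuation to the algebraic numbers. Then $B$ is odd if and only if some
 eigenvalue of $C$ has the same valuation as $|D|$. If $B$ is odd and all
 eigenvalues of $C$ are rational, then the largest one is $|D|$.
\end{cor}

\begin{proof}
The eigenvalues of $A$ are the algebraic integers $|D|/\rho$, where $\rho$ runs
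over the eigenvalues of $C$. By Lemma~\ref{lem:cartan}(b) one of them has
valuation zero precisely when $B$ is odd. If all $\rho$ are rational, then they
are positive integers dividing $|D|$, and the last claim follows.
\end{proof}

The next statement is Theorem~C(a).

\begin{prop}   \label{prop:solv}
 Let $N\unlhd G$ with $G/N$ solvable, and let $B$ be a block of $G$ covering
 the block $b$ of $N$. Then $l_0(B)\equiv l_0(b)\pmod2$.
\end{prop}

\begin{proof}
By induction we may assume that $r=|G:N|$ is a prime. If $b$ is not
$G$-invariant, then by the Fong--Reynolds theorem \cite[Thm.~9.14]{Na}
induction is a height preserving bijection $\IBr(b)\to\IBr(B)$. So let $b$ be
$G$-invariant, and let $t$ be the number of $G$-invariant characters in
$\IBr_0(b)$.

Suppose that $r=2$. Then $B$ is the only block covering $b$, and its defect
exceeds that of $b$ by one \cite[Cor.~9.6 and Thm.~9.17]{Na}. By Green's theorem
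\cite[Thm.~8.11]{Na} each $\theta\in\IBr(b)$ lies under a unique
$\vhi\in\IBr(G)$, and $\vhi(1)=|G:G_\theta|\theta(1)$. Hence
$l_0(B)=t\equiv l_0(b)\pmod2$.

Suppose now that $r$ is odd. Then all blocks covering $b$ have the same defect
as $b$ \cite[Thm.~9.26]{Na}. A character $\theta\in\IBr(b)$ either has $r$
extensions to $G$ or induces irreducibly. In both cases the characters above
$\theta$ have the same height as $\theta$, and they are permuted transitively
under multiplication by $\Irr(G/N)$. Every block covering $b$ contains one of
them \cite[Thm.~9.4]{Na}. So $\Irr(G/N)$ is transitive on the blocks covering
$b$, and their number $m$ is $1$ or~$r$. Counting the height zero characters in
all of these blocks we get
$$m\,l_0(B)=rt+\frac{l_0(b)-t}{r}\equiv l_0(b)\pmod2,$$
as claimed.
\end{proof}

\begin{lem}   \label{lem:normal}
 If $B$ has a normal defect group, then $|\IBr(B)|$ is odd.
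\end{lem}

\begin{proof}
Let $D$ be the defect group and $b$ a block of $N=DC_G(D)$ covered by $B$. Then
$b$ has defect group $D$ and a unique irreducible Brauer character, and its
stabiliser $T$ has $|T:N|$ odd \cite[Thms.~9.12 and~9.22]{Na}. By the
Fong--Reynolds theorem we may assume that $T=G$. Now $G/N$ is solvable, so $B$
is odd by Proposition~\ref{prop:solv}. We saw in the proof of that proposition
that heights do not change in steps of odd prime index. Therefore
$\IBr(B)=\IBr_0(B)$.
\end{proof}

\begin{lem}   \label{lem:O2}
 Let $Q$ be a normal $2$-subgroup of $G$. If all blocks of $G/Q$ are odd, then
 so are all blocks of $G$.
\end{lem}

\begin{proof}
We use bars for images modulo $Q$. Let $B$ be a block of $G$ with defect group
$D$, so that $Q\le D$. The set $\IBr(B)$ is the disjoint union of the sets
$\IBr(\bar B)$ for the blocks $\bar B$ of $\bar G$ contained in $B$, and each
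of these has a defect group inside $\bar D$ \cite[Thm.~9.9]{Na}. Hence $l_0(B)$
is the sum of the $l_0(\bar B)$ over those $\bar B\subseteq B$ with defect
group $\bar D$. We have to show that the number of summands is odd.

Let $N=N_G(D)$ and let $b$ be the Brauer correspondent of $B$ in $N$. Let
$\bar b$ be any block of $\bar N=N_{\bar G}(\bar D)$ with defect group
$\bar D$, and let $b'$ be the block of $N$ containing it. As $Q\le N$, the
truncation maps $kG\to kN$ and $k\bar G\to k\bar N$ commute with reduction
modulo~$Q$. Comparing central characters, we see that $(b')^G$ is the block of
$G$ containing $\bar b^{\bar G}$. The defect groups of $b'$ contain $D$, so
$(b')^G=B$ if and only if $b'=b$. Moreover, every block of $\bar N$ contained
in $b$ has defect group $\bar D$, because $\bar D\unlhd\bar N$. By Brauer's
first main theorem, the number of summands is thus the number of blocks
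$\bar b\subseteq b$. This is odd, since in
$$|\IBr(b)|=\sum_{\bar b\subseteq b}|\IBr(\bar b)|$$
all terms are odd by Lemma~\ref{lem:normal}.
\end{proof}

Arbitrary quotients will be handled by counting characters over a central
character.

\begin{lem}   \label{lem:central}
 Let $Y\le Z(H)$ have odd order and let $\la\in\Irr(Y)$. If all blocks of $H$
 are odd, then the number of characters of odd degree in $\IBr(H|\la)$ is odd.
\end{lem}

\begin{proof}
These are the height zero characters of the blocks of maximal defect lying
over~$\la$, so it suffices to show that the number of such blocks is odd. Let
$P\in\Syl_2(H)$ and $N=N_H(P)$. Brauer correspondents lie over the same
character of $Y$, so we may count the blocks of $N$ over $\la$ instead. By
Lemma~\ref{lem:normal} their number has the same parity as
$|\IBr(N|\la)|=|\Irr(N/P|\la)|$. The characters in $\Irr(N/P|\la)$ have odd
degrees, and the squares of these add up to the odd number $|N:PY|$. The
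result follows.
\end{proof}

We can now prove Theorem~C(b), in the following form.

\begin{thm}   \label{thm:red}
 Let $\cS$ be a class of non-abelian simple groups such that all blocks of all
 quasi-simple groups $H$ with $H/Z(H)\in\cS$ are odd. If every non-abelian
 simple group involved in $G$ lies in $\cS$, then all blocks of $G$ are odd.
\end{thm}

\begin{proof}
The hypothesis on $G$ passes to subgroups, quotients and central extensions.
Choose a counterexample $(G,B)$ with $|G:Z|$ minimal, where $Z=O_{2'}(Z(G))$.
By Lemma~\ref{lem:O2} we have $O_2(G)=1$. By the Fong--Reynolds theorem, every
block of a normal subgroup which is covered by $B$ is $G$-invariant.

We claim that if $B$ covers a block $e$ of defect zero of $K\unlhd G$, then
$K\le Z$. Replacing $K$ by $KZ$, we may assume that $Z\le K$. As $e$ is
$G$-invariant, $B$ is Morita equivalent to a block of a twisted group algebra
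of $G/K$ over $k$ (see \cite[Sec.~6.8]{Li}), and hence to a block of a central
extension of $G/K$ by a cyclic group of odd order. That block is not odd, by
Lemma~\ref{lem:cartan}(a). So $K=Z$ by minimality.

In particular $F(G)=Z$. Since $G\ne Z$, the product $N=S_1\cdots S_t$ of the
components of $G$ is non-trivial, and $C_G(N)=Z$. Let $b$ be the block of $N$
covered by $B$. The group $N$ is a quotient of $S_1\times\cdots\times S_t$ by a
central subgroup of odd order, so we may identify $b$ with a block
$b_1\otimes\cdots\otimes b_t$ of the direct product. Then
$l_0(b)=\prod_il_0(b_i)$ is odd by assumption. As $b$ is invariant, $G$ permutes
the pairs $(S_i,b_i)$. Applying the claim to the product of the conjugates of
$S_i$, we see that each $b_i$ has positive defect.

Let $M=\bigcap_iN_G(S_i)$, and let $c$ be the block of $M$ covered by $B$, with
defect group $R$. The group $M/NZ$ embeds into $\prod_i\Out(S_i)$, so $M/N$ is
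solvable, and $c$ is odd by Proposition~\ref{prop:solv}. By
\cite[Thm.~9.26]{Na}, $R\cap S_i$ is a defect group of $b_i$. It is therefore
not contained in $Z(S_i)$, which has odd order. Distinct components intersect
in central subgroups, so $C_G(R)\le M$. Any block of $G$ covering $c$ has a
defect group containing $R$, and thus equals $c^G$ by
\cite[Thm.~9.19 and Lemma~9.20]{Na}. Hence $B$ is the only block covering~$c$.
By \cite[Thm.~9.17]{Na} its defect groups $D$ satisfy $|G:D|_2=|M:R|_2$.

Consequently, $\IBr_0(B)$ consists of all $\vhi\in\IBr(G)$ which lie over some
$\theta\in\IBr_0(c)$ with $\vhi(1)/\theta(1)$ odd. Fix such a $\theta$. If
$|G:G_\theta|$ is even, there is no such $\vhi$. Otherwise, by the Clifford
correspondence, we may count them in $G_\theta$. The modular character triple
$(G_\theta,M,\theta)$ is isomorphic to a triple $(H,Y,\la)$ with $Y\le Z(H)$ of
odd order \cite[Thm.~8.28]{Na}. Since $|H:Y|\le|G:M|<|G:Z|$, all blocks of $H$
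are odd. So by Lemma~\ref{lem:central} an odd number of characters in
$\IBr_0(B)$ lie over~$\theta$. Thus $l_0(B)$ has the same parity as the number
of $G$-orbits of odd length on $\IBr_0(c)$, that is, as $l_0(c)$. So $B$ is
odd, a contradiction.
\end{proof}


\section{Blocks of quasi-simple groups} \label{sec:qs}

We begin with two remarks. Blocks of defect zero are odd. So are principal
blocks, since by Fong's lemma (see \cite[Thm.~2.30]{Na}) complex conjugation
has exactly one fixed point on their Brauer characters of odd degree.

Secondly, let $Y\le Z(G)$. If $|Y|$ is odd, then the blocks of $G/Y$ are blocks
of $G$. If $Y$ is a $2$-group, then inflation matches the blocks of $G/Y$ with
those of $G$ and preserves the irreducible Brauer characters and their heights
\cite[Thms.~9.9 and~9.10]{Na}. So for each simple group $S$ in Theorem~C(c) it
is enough to consider one covering group whose centre contains the full odd
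part of the Schur multiplier. As the four groups with an exceptional factor~$3$
in their multiplier were excluded, we can take $\fA_n$ itself, respectively the
group of simply connected type (see \cite[Sec.~24.2]{MT}).

\subsection{Alternating groups}

\begin{prop}   \label{prop:alt}
 All blocks of $\fA_n$ are odd.
\end{prop}

\begin{proof}
By the main result of \cite{KOW}, every $2$-block of $\fS_n$ has exactly one
irreducible Brauer character of height zero. Now apply
Proposition~\ref{prop:solv}.
\end{proof}

\subsection{Classical groups in odd characteristic}

\begin{prop}   \label{prop:class}
 Let $\bG$ be simple and simply connected of type $A$, $B$, $C$ or $D$ in odd
 characteristic, with a Frobenius map $F$ not inducing triality. Then all
 blocks of $\bG^F$ are odd.
\end{prop}

\begin{proof}
Choose a regular embedding of $\bG$ into a group $\tilde\bG$ with connected
centre. As $\tilde\bG^F/\bG^F$ is abelian, by Proposition~\ref{prop:solv} it
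suffices to consider a block $B$ of $\tilde\bG^F$. We have
$\Irr(B)\subseteq\cE_2(\tilde\bG^F,s)$ for a semisimple element $s$ of odd order
in the dual group \cite[Thm.~9.12]{CE}. Odd primes are good for $\tilde\bG$ and
its centre is connected, so the centraliser of $s$ is a Levi subgroup
\cite[Prop.~13.16]{CE}. Let $\bL\le\tilde\bG$ be dual to it. By the theorem of
Bonnaf\'e and Rouquier \cite{BR}, $B$ is Morita equivalent to a block in
$\cE_2(\bL^F,s)$. Multiplication by a linear character takes this to a block in
$\cE_2(\bL^F,1)$. For classical types the latter set is a single block, the
principal one \cite[Thm.~21.14]{CE}. So $B$ is odd by
Lemma~\ref{lem:cartan}(a).
\end{proof}

\subsection{Groups of Lie type in characteristic 2}

Let $\bG$ be a simple, simply connected algebraic group over $k$, with
fundamental weights $\omega_i$ in Bourbaki's numbering. We write $L(\la)$ for
the irreducible module of highest weight $\la$. Recall that
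$\la=\sum a_i\omega_i$ is \emph{restricted} if all $a_i\in\{0,1\}$. Let $F$ be
a Steinberg map and $G=\bG^F$. We use two classical results.

By the theorem of Dagger and Humphreys \cite[Sec.~8.5]{Hu}, the Steinberg
module of $G$ lies in a block of defect zero. All other blocks have maximal
defect, and there is exactly one of them over each irreducible character of
$Z(G)$. The Steinberg module has even dimension, and $Z(G)$ acts trivially on
it. So for the block $B$ of maximal defect over $\zeta\in\Irr(Z(G))$, the number
$l_0(B)$ counts the irreducible $kG$-modules of odd dimension over $\zeta$.

If $F$ is a Frobenius map for an $\FF_q$-structure, $q=2^f$, then by
Steinberg's theorems \cite[Secs.~2.7 and~2.11]{Hu} the irreducible $kG$-modules
are, without repetition, the restrictions to $G$ of
\begin{equation}   \label{eq:St}
  L(\la_0)\otimes L(\la_1)^{[1]}\otimes\cdots\otimes L(\la_{f-1})^{[f-1]}
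  \qquad(\la_0,\ldots,\la_{f-1}\text{ restricted}).
\end{equation}
Here $[i]$ denotes the $i$-th Frobenius twist. If a central element acts on
$L(\la)$ by the scalar $z$, then it acts on $L(\la)^{[i]}$ by $z^{2^i}$.

We thus need to find the restricted modules of odd dimension. The following is
Fong's argument, twisted by an automorphism.

\begin{lem}   \label{lem:fong}
 Let $\sigma$ be an automorphism of $\bG$ with $\sigma^2=1$. Let $L$ be an
 irreducible $\bG$-module of odd dimension whose dual is isomorphic to its
 twist by $\sigma$. Then $C_\bG(\sigma)$ fixes a non-zero linear form on $L$.
 In particular, non-trivial self-dual irreducible $\bG$-modules have even
 dimension.
\end{lem}

\begin{proof}
There is a non-degenerate bilinear form $\beta$ on $L$, unique up to scalars,
with $\beta(gv,\sigma(g)w)=\beta(v,w)$ for all $g\in\bG$ and $v,w\in L$. Since
$\sigma^2=1$, the transpose of $\beta$ has the same property. It thus equals
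$c\beta$ with $c^2=1$, so $\beta$ is symmetric. As $\dim L$ is odd, $\beta$ is
not alternating. Hence $v\mapsto\beta(v,v)^{1/2}$ is a non-zero linear form,
and it is fixed by $C_\bG(\sigma)$. For the last claim take $\sigma=1$.
\end{proof}

In type $E_6$ we combine this with the fact that $F_4$ is a spherical subgroup
(see \cite{Br}). We give a direct proof of the instance that we need.

\begin{lem}   \label{lem:E6}
 Let $\bG$ be of type $E_6$ and let $\la$ be restricted. Then $\dim L(\la)$ is
 odd if and only if $\la\in\{0,\omega_1,\omega_6\}$.
\end{lem}

\begin{proof}
These three modules have dimensions $1$, $27$ and $27$. Conversely, suppose
that $L=L(\la)$ has odd dimension. Let $\sigma$ be the standard graph
automorphism of order~$2$, and $\bH=C_\bG(\sigma)$, of type $F_4$. On weights
$\sigma$ acts as $-w_0$, where $w_0$ is the longest element of the Weyl group.
So by Lemma~\ref{lem:fong} there is a non-zero $\bH$-invariant linear form
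$\ell$ on~$L$.

The roots fixed by $\sigma$ form a parabolic subsystem of type $D_4$, and their
root subgroups are the long root subgroups of $\bH$. They generate a subgroup
$\bD\le\bH$ of dimension~$28$, which is the derived subgroup of a Levi
complement of a parabolic subgroup $\bP$ of $\bG$. Let $\bU$ be the unipotent
radical of $\bP$, and $\bK=(\bH\cap\bP)^\circ\ge\bD$. The group $\bD$ contains
a maximal torus of $\bH$, and $-1$ lies in its Weyl group. If the unipotent
radical of $\bK$ were non-trivial, it would contain a root subgroup of $\bH$,
hence also the opposite one, which is impossible. So $\bK$ is reductive, and
then semisimple, as it has the same rank as~$\bD$. Thus $\bK\cap\bU$ is finite
and $\bK$ maps into the derived subgroup of $\bP/\bU$. This gives $\dim\bK=28$.
Since $52-28=24=\dim\bG/\bP$, the set $\bH\bP$ is dense in $\bG$.

The space $L^\bU$ of fixed points is non-zero and $\bP$-stable. If $\ell$
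vanished on it, then for $v\in L^\bU$ we would have $\ell(gv)=0$ for all
$g\in\bH\bP$, so for all $g\in\bG$, and $\ell$ would be zero. Hence $L^\bU$ has
a trivial quotient as a $\bD$-module. By Smith's theorem \cite[II.2.11]{Ja},
$L^\bU$ is the irreducible module of highest weight $\la$ for the Levi
complement, once $\bP$ has been conjugated to a standard parabolic subgroup.
So $\bD$ acts trivially on it. The Dynkin diagram has only one subdiagram of
type $D_4$, and we conclude that $\la=a_1\omega_1+a_6\omega_6$. Finally,
$L(\omega_1+\omega_6)$ is self-dual, so of even dimension.
\end{proof}

\begin{prop}   \label{prop:defchar}
 If $\bG$ is not of type $A$, then all blocks of $G=\bG^F$ are odd.
\end{prop}

\begin{proof}
If $Z(G)=1$, then every block is principal or of defect zero. Otherwise $\bG$
has type $E_6$ and $|Z(G)|=3$. The centre acts on $L(\omega_1)$ and
$L(\omega_6)$ by its two non-trivial characters. By \eqref{eq:St} and
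Lemma~\ref{lem:E6}, for a block $B$ of maximal defect $l_0(B)$ is the number of
$(e_0,\ldots,e_{f-1})\in\{0,\pm1\}^f$ for which $\sum_ie_i2^i$ lies in a given
residue class modulo~$3$. Any choice of $e_1,\ldots,e_{f-1}$ determines $e_0$,
so $l_0(B)=3^{f-1}$.
\end{proof}

The derived subgroups of $G_2(2)$ and ${}^2\!F_4(2)$ are covered as well, by
Proposition~\ref{prop:solv}. So Propositions~\ref{prop:alt}, \ref{prop:class}
and~\ref{prop:defchar} together prove Theorem~C(c).

In type $A_4$ there are again just three restricted modules of odd dimension,
but now the centre has order~$5$. This can be seen from L\"ubeck's tables
\cite{Lu}. Here is a proof which needs no computer.

\begin{lem}   \label{lem:A4}
 Let $\bG=\SL_5(k)$ and let $\la$ be restricted. Then $\dim L(\la)$ is odd if
 and only if $\la\in\{0,\omega_1,\omega_4\}$.
\end{lem}

\begin{proof}
We view $L(\la)$ as a polynomial $\GL_5(k)$-module, so that $\la$ is a partition
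with at most four parts. Four of the sixteen restricted modules are self-dual,
and by Lemma~\ref{lem:fong} only the trivial one among them has odd dimension.
The other twelve form six dual pairs, represented by
$$(1),\quad(1,1),\quad(2,1),\quad(2,1,1),\quad(3,2,1,1),\quad(3,2,1).$$
The first two are the natural module $L(\omega_1)$, with dual $L(\omega_4)$, and
its exterior square. They have dimensions $5$ and~$10$.

The weights of $L(\la)$ are $5$-tuples of integers between $0$ and the largest
part of $\la$, with sum $|\la|$. The $\fS_5$-orbit of such a tuple has odd
length if and only if at least four of its entries are equal. So modulo~$2$,
$\dim L(\la)$ is the sum of the multiplicities of the dominant weights with
four equal entries. For $\la=(2,1)$ there is no such weight. For
$\la=(2,1,1)$ the only one is $\mu=(1,1,1,1,0)$, and for $\la=(3,2,1,1)$ the
only one is $\mu=(3,1,1,1,1)$. In these two cases $\la-\mu$ is the highest root
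of a standard Levi subgroup of type $A_3$, on whose derived subgroup $\mu$ is
trivial. By Smith's theorem \cite[II.2.11]{Ja}, the multiplicity of $\mu$ is
that of the zero weight in the irreducible $\SL_4(k)$-module whose highest
weight is the highest root. This module is the space of $4\times4$ matrices of
trace zero modulo the scalars, so the multiplicity is~$2$. Thus all three
dimensions are even.

For $\la=(3,2,1)$ we apply Jantzen's sum formula \cite[II.8.19]{Ja} to
$$(x_1,\ldots,x_5)=\la+(4,3,2,1,0)=(7,5,3,1,0).$$
Its terms are indexed by $i<j$ and $0<2m<x_i-x_j$. The corresponding tuple is
obtained by replacing $x_i$ and $x_j$ by $x_j+2m$ and $x_i-2m$, and the term
vanishes if this tuple has two equal entries. Now $x_i-2m$ is odd and lies
strictly between $x_j$ and $x_i$, so it equals $x_h$ for some $i<h<j$. Hence all
terms vanish and the Weyl module is irreducible. By Weyl's formula its
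dimension is $280$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We have $2^f\equiv\eps\pmod5$, so $Z(G)=Z(\SL_5(k))$ has order~$5$. For
$\la=\sum_ia_i\omega_i$ put $c(\la)=\sum_iia_i$. A scalar matrix $z\in Z(G)$
acts on $L(\la)$ as $z^{c(\la)}$. So $B$ has maximal defect, and its irreducible
modules are the modules \eqref{eq:St} with
$$\sum_{i=0}^{f-1}2^ic(\la_i)\equiv j\pmod5,$$
for some fixed $j\not\equiv0\pmod5$.

By Lemma~\ref{lem:A4} such a module has odd dimension if and only if all
$\la_i\in\{0,\omega_1,\omega_4\}$. On these three weights $c$ takes the values
$0,1,-1$ modulo~$5$. Summing over the complex fifth roots of unity $\xi$, we
obtain
$$l_0(B)=\frac15\sum_\xi\xi^{-j}
  \prod_{i=0}^{f-1}\big(1+\xi^{2^i}+\xi^{-2^i}\big).$$
For $\xi\ne1$ we have
\begin{equation}   \label{eq:unit}
  (1+\xi+\xi^{-1})(1+\xi^2+\xi^{-2})=1+2(\xi+\xi^2+\xi^3+\xi^4)=-1,
\end{equation}
so the product over $i$ equals $(-1)^{f/2}=\eps$. Since
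$\sum_{\xi\ne1}\xi^{-j}=-1$, this gives $l_0(B)=(3^f-\eps)/5$. The numerator
is even, and (a) is proved.

For (b) let
$$g(X)=\sum_{\la\text{ restricted}}\big(\dim L(\la)\big)^2X^{c(\la)}\in\ZZ[X].$$
By Lemma~\ref{lem:A4} we have $g(X)\equiv1+X+X^4\pmod2$, so $g(1)$ is odd.
Let $\xi$ be a primitive fifth root of unity. Passing to dual modules shows
that $g(\xi)=g(\xi^{-1})$. Hence $n=g(\xi)g(\xi^2)$ is the norm of an algebraic
integer of $\QQ(\sqrt5)$. It is thus a rational integer independent of $\xi$,
and it is odd by~\eqref{eq:unit}. The same computation as before yields
$$\sum_{\vhi\in\IBr(B)}\vhi(1)^2=\frac15\Big(\big(g(1)^2\big)^{f/2}-n^{f/2}\Big).$$
If $2^a$ is the $2$-part of $f$, then the group of units of $\ZZ/2^a\ZZ$ has
order $2^{a-1}$, which divides $f/2$. So both powers on the right are congruent
to $1$ modulo $2^a$, and (b) follows.
\end{proof}

\begin{cor}   \label{cor:all}
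 Every positive integer is of the form $l_0(B)$ for a $2$-block $B$ of maximal
 defect. There is a real $2$-block $B$ with $l_0(B)=2$.
\end{cor}

\begin{proof}
Let $b$ be a faithful block of $\SU_5(4)$, so that $l_0(b)=2$. For odd $m$
choose $q=2^e$ with $m\mid q-1$. The group $\FF_q\rtimes C_m$ has a single
block, and its $m$ irreducible Brauer characters are linear. As $l_0$ is
multiplicative on direct products, the first claim follows.

For the second, extend $\SU_5(4)$ by the transpose inverse automorphism. This
inverts the centre, so it interchanges $b$ and its complex conjugate, which is
a different block. The unique block $B$ covering $b$ is therefore real, and
$l_0(B)=2$ by the Fong--Reynolds theorem.
\end{proof}


\end{document}
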